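\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{{\sc Lemma}}[section]
\newtheorem{corollary}[lemma]{{\sc Corollary}}
\newtheorem{proposition}[lemma]{{\sc Proposition}}
\newtheorem{theorem}[lemma]{{\sc Theorem}}
\numberwithin{equation}{section}

\def\BC{{\mathbb C}}
\def\BR{{\mathbb R}}
\def\BZ{{\mathbb Z}}
\def\CK{{\mathcal K}}
\def\CL{{\mathcal L}}
\def\CQ{{\mathcal Q}}
\def\CS{{\mathcal S}}
\def\mm{{\mathrm m}}
\def\one{{\mathbf 1}}
\def\UT{{\rm UT}}
\def\SL{{\rm SL}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title[Lehmer's problem for nilpotent groups]
{Lehmer's problem for torsion-free nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lehmer's problem is equivalent to the question whether the Fuglede-Kadison determinants of elements of integral group rings of torsion-free abelian groups can approach $1$ from above.
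We settle the corresponding question for torsion-free nilpotent groups: they can.
For each $k\geq1$ we construct integral unitriangular matrices $x,y$ of size $2k+2$ such that the logarithm of the Fuglede-Kadison determinant of the trinomial $x+y+y^{-1}$ is positive and at most $\pi/(4\sqrt{3k})$.
For $k=8$ the determinant lies strictly between $1$ and Lehmer's number.
Positivity is proved by finding a spectral gap in a semi-classical limit.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}
\subsection{}
Lehmer \cite{Le} asked whether the Mahler measure of an integral polynomial can be arbitrarily close to $1$ without being equal to $1$.
The smallest value above $1$ that he found, $1.17628\ldots$, is called Lehmer's number.
By the limit formula of Boyd \cite{Bo} and Lawton \cite{La} the problem does not change if one allows any number of variables.
Thus it is a single question about the group rings of all torsion-free abelian groups.

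For a non-commutative group the Mahler measure is replaced by the Fuglede-Kadison determinant \cite{FK}.
If the group is amenable, its logarithm is the entropy of an algebraic action (Deninger \cite{D1}, Li-Thom \cite{LT}).
Lehmer's problem was posed in this setting by Chung-Thom \cite[Question 4.7]{CT} for torsion-free amenable groups, and by L\"uck \cite{Lu} for arbitrary groups.
Values between $1$ and Lehmer's number are known for some torsion-free non-amenable groups, such as non-abelian free groups (Ben Aribi \cite{BA}; see also \cite{Lu}).
Nilpotent groups are the closest relatives of abelian ones, and Deninger \cite{D2} singled them out as a first case for the study of determinants equal to $1$.
For the Heisenberg group we refer to the survey of Lind-Schmidt \cite{LS}.

Our purpose is to answer Lehmer's question with ``abelian'' replaced by ``nilpotent''.
As far as we know, no determinant between $1$ and Lehmer's number has previously been found over a torsion-free nilpotent group.

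\subsection{}
Let $\Gamma$ be a group, and let $\tau$ be the canonical trace of its von Neumann algebra.
For $f\in\BC[\Gamma]$ we put
\[
\mm(f)=\tau(\log|f|)\in[-\infty,\infty),\qquad \det(f)=\exp\mm(f).
\]
These numbers do not change when $\Gamma$ is enlarged.
For $\Gamma=\BZ^d$ the number $\det(f)$ is the Mahler measure.
Let $\UT(d,\BZ)$ be the group of upper unitriangular integral matrices of size $d$.
It is torsion-free and nilpotent.

\begin{theorem}\label{thm:main}
For every integer $k\geq1$ there exist $x,y\in\UT(2k+2,\BZ)$ such that the element $f_k=x+y+y^{-1}$ of the group ring satisfies
\[
0<\mm(f_k)\leq\frac{\pi}{4\sqrt{3k}}.
\]
In particular $\det(f_k)>1$ and $\det(f_k)\to1$. Moreover $1<\det(f_8)<1.174$.
\end{theorem}

Let us explain the construction.
Put $y_t=x^tyx^{-t}$.
If all the $y_t$ commute, then $\mm(x+y+y^{-1})$ is the mean of the positive part of the ergodic average of the functions $\log|y_t+y_t^{-1}|$ (compare Deninger \cite{D3}).
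When $x$ permutes $k$ independent commuting elements cyclically, this mean has order $k^{-1/2}$.
So small values are easy to obtain over torsion-free virtually abelian groups.
In a torsion-free nilpotent group, however, every finite orbit of an inner automorphism is a point, and commuting conjugates give either $0$ or an ordinary logarithmic Mahler measure.
We therefore let $y_t$ and $y_{t'}$ commute only for $|t-t'|<k$.
Their commutator will be central, with an exponent which is a polynomial in $t-t'$.
Groups with a prescribed sequence of central commutators go back to Hall \cite{Ha}.

The upper bound sees only $k$ consecutive conjugates and is a variance estimate.
The main work is to prove $\mm(f_k)>0$.
We decompose the regular representation according to the characters $e^{i\theta}$ of a central subgroup.
For small $\theta$ we show that a suitable high power of $x^{-1}(y+y^{-1})/2$ is modeled, in the operator norm, on a compact operator on $L^2(\BR^k)$.
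A Gaussian test vector shows that this compact operator has non-zero spectrum.
The gaps in its spectrum then produce a non-zero spectral idempotent of $x^{-1}(y+y^{-1})$ outside the unit disc, and this forces positivity.

Three familiar ideas enter this argument: the harmonic approximation for Harper's operator at small flux (Helffer-Sj\"ostrand \cite{HSj}), asymptotic morphisms (Connes-Higson \cite{CH}), and the positive Lagrangian subspace attached to a complex quadratic operator (Sj\"ostrand \cite{Sj}, Hitrik and Pravda-Starov \cite{HP}).
What we need of them is proved below.

Let $\UT(\infty,\BZ)$ be the union of the groups $\UT(d,\BZ)$ under the standard inclusions.
It is a countable torsion-free locally nilpotent group.

\begin{corollary}\label{cor:main}
\begin{itemize}
\item[\rm(i)]
If $\Gamma$ has finite index in $\UT(d,\BZ)$ or in $\SL(d,\BZ)$, and $d\geq2k+2$, then some $f\in\BZ[\Gamma]$ satisfies $0<\mm(f)\leq\pi/(4\sqrt{3k})$.
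\item[\rm(ii)]
The numbers $\det(f)>1$ with $f\in\BZ[\UT(\infty,\BZ)]$ are dense in $[1,\infty)$.
\item[\rm(iii)]
Every positive real number is the entropy of an ergodic action of $\UT(\infty,\BZ)$ by automorphisms of a compact metrizable abelian group.
\end{itemize}
\end{corollary}

By (ii) the gap asked for in \cite{CT}, \cite{Lu} fails even for a torsion-free locally nilpotent group.
So does the analogue of Boyd's conjecture \cite{Bo} that the set of all Mahler measures is closed.
For the group $\BZ$ the statement corresponding to (iii) holds exactly when Mahler measures come arbitrarily close to $1$ from above (Lind \cite{Li}).

The nilpotency class of our groups grows with $k$.
We do not decide whether there is a gap for a fixed finitely generated nilpotent group, such as $\BZ$ or the Heisenberg group, or for groups of bounded class.

Section \ref{sec:det} collects the facts on determinants that we use.
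The groups are constructed in Section \ref{sec:groups}, where the upper bound is also proved.
Sections \ref{sec:Schr} and \ref{sec:reg} contain the two norm estimates needed for positivity.
We deduce Theorem \ref{thm:main} and Corollary \ref{cor:main} in Section \ref{sec:gap}.

\subsection{}
We fix $k\geq1$ and put $n=2k$.
The letter $C$ stands for positive constants which depend only on $k$ and may change from line to line.
The same applies to the constants in the $O$-notation.
The phrase ``$h$ is small'' means that $h$ is positive and less than a constant depending only on $k$.
We write $\log^+t=\max(\log t,0)$.

\section{Determinants}\label{sec:det}
\subsection{}
Let $M$ be a von Neumann algebra with a faithful normal tracial state $\tau$.
For $a\in M$ put
\begin{equation}\label{eq:m}
\mm(a)=\tau(\log|a|)=\lim_{\epsilon\downarrow0}\tfrac12\,\tau(\log(a^*a+\epsilon)).
\end{equation}
This does not change if $a$ is multiplied on the left by a unitary element.
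The next result is due to Brown \cite{Br} (see also Haagerup-Schultz \cite[Section 2]{HSc}).

\begin{proposition}\label{prop:Brown}
For each $a\in M$ there is a unique probability measure $\mu_a$ on the spectrum of $a$ such that
\[
\mm(\lambda-a)=\int\log|\lambda-\zeta|\,d\mu_a(\zeta)\qquad(\lambda\in\BC).
\]
It has the following properties.
\begin{itemize}
\item[\rm(i)]
If $\varphi$ is holomorphic near the spectrum of $a$, then $\tau(\varphi(a))=\int\varphi\,d\mu_a$ and $\mu_{\varphi(a)}=\varphi_*\mu_a$.
\item[\rm(ii)]
$\int\log^+|\zeta|\,d\mu_a(\zeta)\leq\tau(\log^+|a|)$.
\end{itemize}
\end{proposition}

\subsection{}
We call $u\in M$ {\em homogeneous} if for every $\lambda\in\BC$ with $|\lambda|=1$ there is a trace-preserving $*$-automorphism of $M$ sending $u$ to $\lambda u$.

\begin{lemma}\label{lem:homog}
Let $u\in M$ be homogeneous, and let $T$ be a positive integer.
\begin{itemize}
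\item[\rm(i)]
$0\leq\mm(1+u)\leq T^{-1}\tau(\log^+|u^T|)$.
\item[\rm(ii)]
Suppose that for some $R>1$ the spectrum of $u^T$ is disjoint from the circle $|\zeta|=R$ and meets the region $|\zeta|>R$. Then $\mm(1+u)>0$.
\end{itemize}
\end{lemma}
\begin{proof}
Homogeneity gives $\mm(1+u)=\mm(1-\lambda^{-1}u)=\mm(\lambda-u)$ for $|\lambda|=1$.
We average over $\lambda$ and use Jensen's formula.
Together with Proposition \ref{prop:Brown} (i) this yields
\begin{equation}\label{eq:logplus}
\mm(1+u)=\int\log^+|\zeta|\,d\mu_u(\zeta)=\frac1T\int\log^+|\zeta|\,d\mu_{u^T}(\zeta).
\end{equation}
Now (i) follows from Proposition \ref{prop:Brown} (ii).

In the situation of (ii) the characteristic function $\varphi$ of $\{|\zeta|>R\}$ is holomorphic near the spectrum of $u^T$, and $e=\varphi(u^T)$ is a non-zero idempotent.
Its range projection $e'\in M$ satisfies $e'e=e$ and $ee'=e'$, so $\tau(e)=\tau(e')>0$.
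Thus $\mu_{u^T}$ has mass $\tau(e)$ on $\{|\zeta|>R\}$, and \eqref{eq:logplus} gives $\mm(1+u)\geq T^{-1}\tau(e)\log R>0$.
\end{proof}

\section{Nilpotent groups}\label{sec:groups}
\subsection{}
Let $V=\BR[D]/(D^n)$.
We write $\one$ for its unit element, and give $V$ the Euclidean norm for which $\one,D,\dots,D^{n-1}$ are orthonormal.
Define
\[
\sigma(v,v')=\text{the coefficient of $D^{n-1}$ in $v(-D)v'(D)$}.
\]
Since $n$ is even, $\sigma$ is a symplectic form on $V$.
It satisfies
\begin{equation}\label{eq:Dsp}
\sigma(Dv,v')+\sigma(v,Dv')=0,
\end{equation}
so it is preserved by multiplication by $e^{tD}$ for $t\in\BR$.

Let $L=\BZ[s]/((s-1)^n)$.
This is a free abelian group of rank $n$, and $s$ is invertible in it.
Consider the even power series
\[
p(D)=\left(\frac{D}{2\sinh(D/2)}\right)^k=1+O(D^2).
\]
For $h>0$ we define a homomorphism of abelian groups
\[
\rho_h:L\to V,\qquad \rho_h(l)=h^{1/2}\,p(hD)\,l(e^{hD}).
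\]
Then $\rho_h(sl)=e^{hD}\rho_h(l)$, and
\begin{equation}\label{eq:triangular}
\rho_h((s-1)^a)\in h^{a+1/2}D^a+D^{a+1}V\qquad(0\leq a<n).
\end{equation}
Hence $\rho_h$ maps $L$ isomorphically onto a lattice in $V$.

\begin{lemma}\label{lem:omega}
There is an alternating form $\omega:L\times L\to\BZ$, invariant under multiplication by $s$, such that
\begin{align}
\sigma(\rho_h(l),\rho_h(l'))&=h^n\omega(l,l')&&(h>0,\ l,l'\in L),\label{eq:scale}\\
\omega(s^t,s^{t+d})&=\binom{d+k-1}{2k-1}&&(t,d\in\BZ).\label{eq:binom}
\end{align}
In particular $\omega(s^t,s^{t'})=0$ for $|t-t'|<k$.
\end{lemma}
\begin{proof}
As $p$ is even, $\sigma(\rho_h(s^t),\rho_h(s^{t+d}))$ is $h^n$ times the coefficient of $D^{n-1}$ in $p(D)^2e^{dD}$.
By the substitution $\zeta=e^D$ this coefficient is
\[
\Res_{D=0}\frac{e^{dD}\,dD}{(2\sinh(D/2))^{2k}}
=\Res_{\zeta=1}\frac{\zeta^{d+k-1}\,d\zeta}{(\zeta-1)^{2k}}
=\binom{d+k-1}{2k-1}.
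\]
The powers of $s$ span $L$, so $\omega(l,l')=\sigma(\rho_1(l),\rho_1(l'))$ has all the stated properties.
\end{proof}

\subsection{}
Let $N$ be the set $L\times\BZ$ with the group law
\[
(l,c)(l',c')=(l+l',\,c+c'+\omega(l,l')).
\]
Let $\Gamma_k=N\rtimes\langle x\rangle$, where $x$ has infinite order and $x(l,c)x^{-1}=(sl,c)$.
We put
\[
z=(0,1),\qquad y=(1,0),\qquad y_t=x^tyx^{-t}=(s^t,0).
\]
The element $z$ is central.

\begin{lemma}\label{lem:embed}
The group $\Gamma_k$ is isomorphic to a subgroup of $\UT(2k+2,\BZ)$.
\end{lemma}
\begin{proof}
The formulas
\begin{align*}
(l,c)\cdot(a,l',b)&=(a+\omega(l,l')+cb,\ l'+bl,\ b),\\
x\cdot(a,l',b)&=(a,sl',b)
\end{align*}
define a faithful linear action of $\Gamma_k$ on $\BZ\oplus L\oplus\BZ$.
It is upper unitriangular if $L$ is given the ordered basis $(s-1)^{n-1},\dots,s-1,1$.
\end{proof}

Define elements of $\BZ[\Gamma_k]$ by
\[
u=x^{-1}(y+y^{-1}),\qquad f_k=x+y+y^{-1}=x(1+u).
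\]
For $T\geq1$ we have
\begin{equation}\label{eq:power}
u^T=x^{-T}(y_{T-1}+y_{T-1}^{-1})\cdots(y_1+y_1^{-1})(y_0+y_0^{-1}).
\end{equation}
For $|\lambda|=1$ let $\chi_\lambda$ be the character of $\Gamma_k$ which is trivial on $N$ and sends $x$ to $\lambda^{-1}$.
Multiplication by $\chi_\lambda$ is a unitary operator on $\ell^2(\Gamma_k)$ which conjugates $\gamma\in\Gamma_k$ into $\chi_\lambda(\gamma)\gamma$.
Therefore $u$ is homogeneous in the von Neumann algebra of $\Gamma_k$.

\begin{proposition}\label{prop:upper}
We have $\mm(f_k)\leq\pi/(4\sqrt{3k})$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:omega} the elements $y_0,\dots,y_{k-1}$ commute.
They form a basis of a free abelian subgroup, because $1,s,\dots,s^{k-1}$ are linearly independent in $L$.
By \eqref{eq:power} the distribution of $\log|u^k|$ is thus that of
\[
\Sigma=\sum_{t=0}^{k-1}\log|1+\zeta_t^2|,
\]
where the $\zeta_t$ are independent and uniformly distributed on the unit circle.
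The Fourier series $\log|1+e^{i\alpha}|=\sum_{j\geq1}(-1)^{j-1}j^{-1}\cos j\alpha$ shows that each summand has mean $0$ and variance $\pi^2/12$.
Consequently
\[
\tau(\log^+|u^k|)=\tfrac12\,{\mathbb E}|\Sigma|\leq\tfrac12\sqrt{k\pi^2/12}.
\]
It remains to apply Lemma \ref{lem:homog} (i) with $T=k$.
\end{proof}

\subsection{}
For $\theta\in\BR$ let $\pi_\theta$ be the unitary representation of $\Gamma_k$ induced from the character $z\mapsto e^{i\theta}$ of $\langle z\rangle$.
The von Neumann algebra $M_\theta$ generated by its image is a twisted group von Neumann algebra of $\Gamma_k/\langle z\rangle$.
It has a faithful normal tracial state $\tau_\theta$ with $\tau_\theta(\pi_\theta(\gamma))=0$ for $\gamma\notin\langle z\rangle$.
The characters $\chi_\lambda$ are trivial on $z$, so $\pi_\theta(u)$ is homogeneous in $M_\theta$ by the same argument as before.
We write $\mm_\theta(f_k)$ for the number \eqref{eq:m} attached to $\pi_\theta(f_k)$ and $\tau_\theta$.

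\begin{lemma}\label{lem:fiber}
\begin{itemize}
\item[\rm(i)]
We have $\mm_\theta(f_k)\geq0$ for all $\theta$, and
\[
\mm(f_k)=\frac1{2\pi}\int_0^{2\pi}\mm_\theta(f_k)\,d\theta.
\]
\item[\rm(ii)]
If $\pi'$ is a unitary representation of $\Gamma_k$ with $\pi'(z)=e^{i\theta}$, then $\|\pi'(a)\|\leq\|\pi_\theta(a)\|$ for all $a\in\BC[\Gamma_k]$.
\end{itemize}
\end{lemma}
\begin{proof}
The inequality in (i) comes from Lemma \ref{lem:homog} (i).
On $\BC[\Gamma_k]$ the canonical trace is the average of the functionals $\tau_\theta\circ\pi_\theta$.
By polynomial approximation the corresponding identity holds for $\log(f_k^*f_k+\epsilon)$.
The integral formula follows by monotone convergence.

The group $\Gamma_k/\langle z\rangle$ is amenable, so $\ell^2(\Gamma_k/\langle z\rangle)$ has almost invariant unit vectors.
Hence $\pi'$ is weakly contained in $\pi'\otimes\ell^2(\Gamma_k/\langle z\rangle)$.
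This tensor product is induced from $\pi'|_{\langle z\rangle}$ and is therefore a multiple of $\pi_\theta$.
This proves (ii).
\end{proof}

\subsection{}\label{subsec:notation}
From now on we take $\theta=h^n$ with $h$ small.
Put
\[
X_h=\pi_\theta(x),\qquad w_h=\tfrac12\pi_\theta(u),\qquad W_h(\rho_h(l))=\pi_\theta(l,0)\quad(l\in L).
\]
By \eqref{eq:scale} we have, for $v,v'\in\rho_h(L)$,
\begin{equation}\label{eq:Weyl}
\begin{split}
W_h(v)W_h(v')&=e^{i\sigma(v,v')}W_h(v+v'),\\
X_hW_h(v)X_h^{-1}&=W_h(e^{hD}v).
\end{split}
\end{equation}
Let $T=T_h$ be the largest multiple of $2^n$ not exceeding $1/h$.
Then $hT\to1$ as $h\to0$.
Put
\[
g_t=\rho_h(s^t),\qquad b_t=\tfrac12(W_h(g_t)+W_h(-g_t)),\qquad B_h=b_{T-1}\cdots b_1b_0.
\]
Formula \eqref{eq:power} becomes
\begin{equation}\label{eq:wT}
w_h^T=X_h^{-T}B_h.
\end{equation}
Since $g_t=h^{1/2}p(hD)e^{thD}$, we also have
\begin{equation}\label{eq:gsize}
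|g_t|\leq Ch^{1/2},\qquad|\sigma(g_t,g_{t'})|\leq Ch\qquad(0\leq t,t'\leq T).
\end{equation}
Finally we put $\Lambda_h=\rho_h(2L)$.

\section{Schr\"odinger representation}\label{sec:Schr}
\subsection{}
Extend $\sigma$ bilinearly to $V_\BC=V\otimes\BC$, and define an endomorphism $F$ of $V_\BC$ by
\[
Fv=Dv-2i\,\sigma(\one,v)\,\one.
\]
Note that $\sigma(\one,v)$ is the coefficient of $D^{n-1}$ in $v$.

\begin{lemma}\label{lem:Lagr}
There is an $F$-stable subspace $S\subset V_\BC$ of dimension $k$ such that $\sigma(S,S)=0$ and the Hermitian form $-2i\sigma(v,\overline{v'})$ is positive definite on $S$.
\end{lemma}
\begin{proof}
We have $F(D^a)=D^{a+1}$ for $a<n-1$ and $F(D^{n-1})=-2i\,\one$.
So the eigenvalues of $F$ are the $n$ roots of $\lambda^n=-2i$.
Since $n$ is even, they come in pairs $\pm\lambda$, and none of them lies on the imaginary axis.
Let $S$ be the sum of the $k$ eigenspaces with $\Real\lambda<0$.
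For $v\in S$ the vector $v(t)=e^{tF}v$ tends to $0$ as $t\to\infty$.

Using \eqref{eq:Dsp} one finds
\begin{align*}
\sigma(Fv,v')+\sigma(v,Fv')&=0,\\
\sigma(Fv,\overline v)+\sigma(v,\overline{Fv})&=-4i\,|\sigma(\one,v)|^2.
\end{align*}
By the first identity $\sigma(v(t),v'(t))$ is constant, and hence zero, for $v,v'\in S$.
Integrating the second one we get
\[
-2i\sigma(v,\overline v)=8\int_0^\infty|\sigma(\one,v(t))|^2\,dt\qquad(v\in S).
\]
If this vanishes, then $\sigma(\one,F^av)=0$ for all $a\geq0$.
By induction $F^av=D^av$, so every coefficient of $v$ is zero.
\end{proof}

\subsection{}
Choose an orthonormal basis $v_1,\dots,v_k$ of $S$ for this Hermitian form.
The form is negative definite on $\overline S$, so $V_\BC=S\oplus\overline S$.
Let $\CS$ be the Schwartz space of $\BR^k$, with coordinates $q_1,\dots,q_k$.
Define a linear map $\Phi$ from $V_\BC$ to the operators on $\CS$ by
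\[
\Phi(v_j)=\frac1{\sqrt2}\Bigl(q_j+\frac{\partial}{\partial q_j}\Bigr),\qquad
\Phi(\overline{v}_j)=\frac1{\sqrt2}\Bigl(q_j-\frac{\partial}{\partial q_j}\Bigr).
\]
Then $[\Phi(v),\Phi(v')]=-2i\sigma(v,v')$.
We shall use the following standard facts (see Folland \cite[Chapters 1 and 4]{Fo}).
\begin{itemize}
\item[(a)]
For $v\in V$ the operator $\Phi(v)$ is essentially self-adjoint on $\CS$.
The unitary operators $W(v)=e^{i\Phi(v)}$ on $L^2(\BR^k)$ satisfy $W(v)W(v')=e^{i\sigma(v,v')}W(v+v')$.
\item[(b)]
By \eqref{eq:Dsp} there is a quadratic polynomial $H$ in the $\Phi(v)$, essentially self-adjoint on $\CS$, with $i[H,\Phi(v)]=\Phi(Dv)$.
The operators $U_t=e^{itH}$ satisfy $U_tW(v)U_t^{-1}=W(e^{tD}v)$.
\item[(c)]
Make $L^1(V)$ a Banach $*$-algebra by $\varphi^*(v)=\overline{\varphi(-v)}$ and
\[
(\varphi*\varphi')(v)=\int_V\varphi(v-v')e^{i\sigma(v,v')}\varphi'(v')\,dv'.
\]
The map $\varphi\mapsto W[\varphi]=\int\varphi(v)W(v)\,dv$ identifies its enveloping $C^*$-algebra with the algebra $\CK$ of compact operators on $L^2(\BR^k)$.
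This is a form of the Stone-von Neumann theorem.
\end{itemize}

Put $\CL=iH+\frac12\Phi(\one)^2$ and $\psi=\pi^{-k/4}e^{-|q|^2/2}$.

\begin{lemma}\label{lem:Gauss}
We have $\CL\psi=E\psi$ for some $E\in\BC$ with $\Real E\geq0$.
\end{lemma}
\begin{proof}
The commutation relations give $[\CL,\Phi(v)]=\Phi(Fv)$.
As $S$ is $F$-stable, $\CL$ preserves the common kernel in $\CS$ of the operators $\Phi(v)$, $v\in S$.
This kernel is $\BC\psi$.
Moreover $\Real E=\frac12\|\Phi(\one)\psi\|^2$.
\end{proof}

\begin{proposition}\label{prop:lower}
For small $h$ and every integer $j\geq1$ we have
\[
\|w_h^j\|\geq e^{-jh\Real E}-Cjh^2.
\]
\end{proposition}
\begin{proof}
By \eqref{eq:scale}, (a) and (b) there is a unitary representation $\pi'$ of $\Gamma_k$ on $L^2(\BR^k)$ with
\[
\pi'(l,c)=e^{ic\theta}W(\rho_h(l)),\qquad\pi'(x)=U_h.
\]
Put $w=\pi'(u/2)=U_{-h}\cos\Phi(g_0)$.
We have $g_0=h^{1/2}(\one+O(h^2))$ and $|\cos t-1+t^2/2|\leq t^4$.
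The spectral theorem therefore gives, in the norm of $L^2(\BR^k)$,
\[
\cos\Phi(g_0)\,\psi=\psi-\tfrac h2\Phi(\one)^2\psi+O(h^2).
\]
In the same way
\[
U_{-h}\psi=\psi-ihH\psi+O(h^2),\qquad U_{-h}\Phi(\one)^2\psi=\Phi(\one)^2\psi+O(h).
\]
Hence $w\psi=\psi-h\CL\psi+O(h^2)=e^{-hE}\psi+O(h^2)$.
Since $\|w\|\leq1$ and $|e^{-hE}|\leq1$, a telescoping sum shows $\|w^j\psi-e^{-jhE}\psi\|\leq Cjh^2$.
We conclude by Lemma \ref{lem:fiber} (ii).
\end{proof}

\section{Regularity}\label{sec:reg}
\subsection{}
In this section we show that the range of $B_h$ is almost fixed by $W_h(v)$ for all short vectors $v\in\Lambda_h$.

\begin{proposition}\label{prop:reg}
For small $h$ and $v\in\Lambda_h$ with $|v|\leq1$ we have
\[
\|(W_h(v)-1)B_h\|\leq C(|v|+h^{1/2}).
\]
\end{proposition}

We begin with a lemma on the lattice $L$.
Put $Q=\lfloor T/2n\rfloor$, so that $h^{-1}\leq CQ$ for small $h$.

\begin{lemma}\label{lem:gen}
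Let $h$ be small and $R\geq1$.
Every $l\in L$ with $|\rho_h(l)|\leq Rh^{1/2}$ is a sum of at most $CR$ terms of the form $\pm s^t$ with $0\leq t\leq T/2$.
\end{lemma}
\begin{proof}
We treat $l\in(s-1)^aL$ by descending induction on $a$.
For $a=n$ we have $l=0$.
Let $a<n$, and write $l\equiv d(s-1)^a$ modulo $(s-1)^{a+1}L$ with $d\in\BZ$.
Changing the sign of $l$ we can take $d\geq0$.
By \eqref{eq:triangular} the coefficient of $D^a$ in $\rho_h(l)$ is $dh^{a+1/2}$, whence $d\leq Rh^{-a}\leq CRQ^a$.
So $d=\sum_{j=0}^ad_jQ^j$ with integers $0\leq d_j<Q$ for $j<a$ and $0\leq d_a\leq CR$.
Put
\[
l'=d_a(s^Q-1)^a+\sum_{j=0}^{a-1}(s^{d_j}-1)(s^Q-1)^j(s-1)^{a-1-j}.
\]
Since $s^t-1\equiv t(s-1)$ modulo $(s-1)^2$, we have $l-l'\in(s-1)^{a+1}L$.
Expanding the products exhibits $l'$ as a sum of at most $2^a(d_a+a)\leq CR$ terms $\pm s^t$ with $0\leq t\leq aQ\leq T/2$.
In particular $|\rho_h(l-l')|\leq CRh^{1/2}$ by \eqref{eq:gsize}, and the induction hypothesis applies to $l-l'$.
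\end{proof}

\subsection{}
We now prove Proposition \ref{prop:reg}.
Take a unit vector $\xi_0$ in the representation space of $\pi_\theta$, and put $\xi_{t+1}=b_t\xi_t$.
Then $\xi_T=B_h\xi_0$.
We have to estimate
\[
\delta(v)=\|(W_h(v)-1)\xi_T\|
\]
with constants independent of $\xi_0$.

Put $c_t=(W_h(g_t)-W_h(-g_t))/2i$ and $a_t=\|c_t\xi_t\|$.
The operators $b_t$, $c_t$ are self-adjoint and $b_t^2+c_t^2=1$.
Thus $a_t^2=\|\xi_t\|^2-\|\xi_{t+1}\|^2$, and the Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:energy}
\sum_{t=0}^{T-1}a_t\leq T^{1/2}.
\end{equation}
For $v\in\Lambda_h$ and $\alpha=2\sigma(g_t,v)$ we obtain from \eqref{eq:Weyl}
\[
W_h(v)b_t-b_tW_h(v)=W_h(v)\bigl((1-\cos\alpha)\,b_t+(\sin\alpha)\,c_t\bigr).
\]
It follows that
\begin{equation}\label{eq:step}
\|(W_h(v)-1)\xi_{t+1}\|\leq\|(W_h(v)-1)\xi_t\|+\tfrac12\alpha^2+|\alpha|a_t.
\end{equation}
Take $v=2g_{t_0}$ with $0\leq t_0<T$.
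Then $|\alpha|\leq Ch$ for all $t<T$ by \eqref{eq:gsize}.
Also $\|(W_h(v)-1)\xi_{t_0}\|=2a_{t_0}$, because $W_h(v)-1=2iW_h(g_{t_0})c_{t_0}$.
Adding \eqref{eq:step} for $t_0\leq t<T$ and using \eqref{eq:energy} we find
\[
\delta(2g_{t_0})\leq2a_{t_0}+C(Th^2+hT^{1/2})\leq2a_{t_0}+Ch^{1/2}.
\]
A second use of \eqref{eq:energy} gives
\begin{equation}\label{eq:average}
\frac1T\sum_{t=0}^{T-1}\delta(2g_t)\leq Ch^{1/2}.
\end{equation}

Next let $v=\sum_{j=1}^m\pm2g_{t_j}$ with $0\leq t_j<T$.
By \eqref{eq:Weyl} and \eqref{eq:gsize} the operator $W_h(v)$ is the product of the unitaries $W_h(2g_{t_j})^{\pm1}$ and of a scalar $e^{i\beta}$ with $|\beta|\leq Cm^2h$.
Hence
\begin{equation}\label{eq:subadd}
\delta(v)\leq\sum_{j=1}^m\delta(2g_{t_j})+Cm^2h.
\end{equation}
Let $0\leq t\leq T/2$ and $1\leq d<Q$, so that $t+nd<T$.
Applying \eqref{eq:subadd} to the relation $s^t(s^d-1)^n=0$ in $L$ we get
\[
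\delta(2g_t)\leq\sum_{j=1}^n\binom nj\delta(2g_{t+jd})+Ch.
\]
We average this over $d$.
For fixed $j$ the indices $t+jd$ are distinct, and $T\leq C(Q-1)$.
So \eqref{eq:average} implies
\begin{equation}\label{eq:pointwise}
\delta(2g_t)\leq Ch^{1/2}\qquad(0\leq t\leq T/2).
\end{equation}

Finally let $v=2\rho_h(l)$ satisfy $|v|\leq1$, and put $R=1+|v|h^{-1/2}$.
Lemma \ref{lem:gen}, \eqref{eq:subadd} and \eqref{eq:pointwise} show $\delta(v)\leq C(Rh^{1/2}+R^2h)$.
As $Rh^{1/2}=|v|+h^{1/2}\leq2$, this proves Proposition \ref{prop:reg}.

\section{Spectral gap}\label{sec:gap}
\subsection{}
The positivity in Theorem \ref{thm:main} will be a consequence of the following.

\begin{theorem}\label{thm:positive}
There exists $\theta_0>0$ such that $\mm_\theta(f_k)>0$ for $0<\theta<\theta_0$.
\end{theorem}

Let $(h_j)$ be any sequence of small positive numbers tending to $0$, and put $\theta_j=h_j^n$.
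It is enough to show that $\mm_{\theta_j}(f_k)>0$ for some $j$.
In doing so we may pass to a subsequence.
For the objects of Section \ref{subsec:notation} we write the subscript $j$ in place of $h_j$.

We have $\sum_{t=0}^{2^n-1}s^t\equiv(s-1)^{2^n-1}=0$ modulo $2L$, and $2^n$ divides $T_j$.
Thus each of the vectors $\sum_{t<T_j}\pm g_t$ belongs to $\Lambda_j$.
Expanding the product which defines $B_j$ we obtain
\[
B_j=\sum_{v\in\Lambda_j}\beta_j(v)W_j(v),
\]
where $|\beta_j(v)|$ is at most the probability that $\sum_{t<T_j}\pm g_t=v$ for independent fair signs.
By \eqref{eq:gsize},
\begin{equation}\label{eq:tight}
\sum_v|\beta_j(v)|\leq1,\qquad\sum_v|v|^2|\beta_j(v)|\leq\sum_{t<T_j}|g_t|^2\leq C.
\end{equation}
We regard $\beta_j$ as a complex measure on $V$.
After passing to a subsequence, $\beta_j$ converges to a finite complex measure $\beta$ in the weak$^*$ topology of $C_0(V)^*$.

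Let $\CQ$ be the $C^*$-algebra of bounded sequences $(a_j)$ with $a_j\in M_{\theta_j}$, modulo the sequences tending to $0$ in norm.
The class $[a_j]$ of such a sequence has norm $\limsup_j\|a_j\|$.
Put
\[
B=[B_j],\qquad X=[X_j^{T_j}],\qquad Y=[w_j^{T_j}].
\]
Then $X$ is unitary, and $Y=X^{-1}B$ by \eqref{eq:wT}.
Since $h_jT_j\to1$, Proposition \ref{prop:lower} gives
\begin{equation}\label{eq:radius}
\|Y^m\|\geq e^{-m\Real E}\qquad(m\geq1).
\end{equation}

\subsection{}
Let $\kappa_j$ be the covolume of $\Lambda_j$ in $V$.
For $\varphi\in C_c(V)$ put
\[
I_j(\varphi)=\kappa_j\sum_{v\in\Lambda_j}\varphi(v)W_j(v),\qquad I(\varphi)=[I_j(\varphi)]\in\CQ.
\]
The lattice $\Lambda_j$ has the basis $2g_0,\dots,2g_{n-1}$, so it has a fundamental domain of diameter $O(h_j^{1/2})$.
Riemann sums over $\Lambda_j$ therefore converge to integrals.
In particular $I(\varphi)$ is well defined, and
\begin{equation}\label{eq:L1}
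\|I(\varphi)\|\leq\|\varphi\|_{L^1}.
\end{equation}
For the same reason $[I_j(\varphi_j)]=I(\varphi)$ whenever $\varphi_j\to\varphi$ uniformly with supports in a fixed compact set.

For a compactly supported complex measure $\nu$ on $V$ define
\[
(\varphi*\nu)(v)=\int\varphi(v-v')e^{i\sigma(v,v')}\,d\nu(v').
\]

\begin{lemma}\label{lem:conv}
Let $\nu_j$ be complex measures on $\Lambda_j$, of bounded total variation and supported in a fixed compact subset of $V$, which converge weak$^*$ to $\nu$.
Then
\[
I(\varphi)\,\Bigl[\sum_v\nu_j(v)W_j(v)\Bigr]=I(\varphi*\nu)\qquad(\varphi\in C_c(V)).
\]
\end{lemma}
\begin{proof}
By \eqref{eq:Weyl} we have $I_j(\varphi)\sum_v\nu_j(v)W_j(v)=I_j(\varphi*\nu_j)$.
The functions $\varphi*\nu_j$ are equicontinuous, are supported in a fixed compact set, and converge pointwise to $\varphi*\nu$.
Hence they converge uniformly.
\end{proof}

Write $U=U_1$.

\begin{lemma}\label{lem:J}
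There is a $*$-homomorphism $J:\CK\to\CQ$ with $J(W[\varphi])=I(\varphi)$ for $\varphi\in C_c(V)$.
It satisfies
\begin{equation}\label{eq:equiv}
XJ(A)X^{-1}=J(UAU^{-1})\qquad(A\in\CK).
\end{equation}
\end{lemma}
\begin{proof}
Clearly $I(\varphi^*)=I(\varphi)^*$.
Lemma \ref{lem:conv} with $\nu_j(v)=\kappa_j\varphi'(v)$ gives $I(\varphi)I(\varphi')=I(\varphi*\varphi')$.
By \eqref{eq:L1} the map $I$ extends to a $*$-homomorphism $L^1(V)\to\CQ$.
This factors through $\CK$ by (c) of Section \ref{sec:Schr}.

By \eqref{eq:Weyl} conjugation by $X_j^{T_j}$ sends $I_j(\varphi)$ to $I_j(\varphi\circ e^{-h_jT_jD})$.
Hence $XI(\varphi)X^{-1}=I(\varphi\circ e^{-D})$.
On the other hand $UW[\varphi]U^{-1}=W[\varphi\circ e^{-D}]$.
This proves \eqref{eq:equiv} on a dense subset of $\CK$, and so in general.
\end{proof}

\begin{proposition}\label{prop:compact}
We have $B\in J(\CK)$.
\end{proposition}
\begin{proof}
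The image of a $*$-homomorphism of $C^*$-algebras is closed, so it suffices to approximate $B$ by elements of $J(\CK)$.

We first check that $I(\varphi)B\in J(\CK)$ for $\varphi\in C_c(V)$.
Take $R>0$ and $\chi\in C_c(V)$ with $0\leq\chi\leq1$ and $\chi(v)=1$ for $|v|\leq R$.
Put $B^\chi=[\sum_v\chi(v)\beta_j(v)W_j(v)]$.
Then $I(\varphi)B^\chi=I(\varphi*(\chi\beta))$ by Lemma \ref{lem:conv}, and $\|B-B^\chi\|\leq CR^{-2}$ by \eqref{eq:tight}.
Letting $R\to\infty$ proves the claim.

Now let $0<\epsilon<1$, and take $\varphi\geq0$ with integral $1$ and support in $\{|v|\leq\epsilon\}$.
Since $\kappa_j\sum_v\varphi(v)\to1$, Proposition \ref{prop:reg} yields
\[
\|I(\varphi)B-B\|\leq\limsup_j\ \max_{v\in\Lambda_j,\,|v|\leq\epsilon}\|(W_j(v)-1)B_j\|\leq C\epsilon.
\]
As $\epsilon$ is arbitrary, the proposition follows.
\end{proof}

\begin{proposition}\label{prop:gap}
There exists $r>0$ such that the spectrum of $Y$ is disjoint from the circle $|\zeta|=r$ and meets the region $|\zeta|>r$.
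\end{proposition}
\begin{proof}
For $m\in\BZ$ and $A\in\CK$ put $J_m(A)=X^{-m}J(U^mA)$.
Then $\|J_m(A)\|\leq\|A\|$, and \eqref{eq:equiv} implies
\begin{equation}\label{eq:graded}
J_m(A)J_{m'}(A')=J_{m+m'}(AA').
\end{equation}
By Proposition \ref{prop:compact} we have $Y=J_1(K)$ for some $K\in\CK$.
The spectrum of $K$ is countable, so we can choose $r$ with $0<r<e^{-\Real E}$ such that it misses the circle $|\zeta|=r$.
Let $P$ be the Riesz idempotent of $K$ for the region $|\zeta|>r$.
It has finite rank.
Let $K'$ be the inverse of $KP$ in the algebra $P\CK P$.
The spectral radii of $K(1-P)$ and $K'$ are less than $r$ and $1/r$ respectively.

By \eqref{eq:graded} the element $e=J_0(P)$ is an idempotent commuting with $Y$.
For $m\geq1$ we have
\[
(Y(1-e))^m=J_m(K^m(1-P)),\qquad J_{-1}(K')^m=J_{-m}(K'^m).
\]
So $Y(1-e)$ has spectral radius less than $r$.
Likewise $J_{-1}(K')$, which is the inverse of $Ye$ in $e\CQ e$, has spectral radius less than $1/r$.
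Neumann series in $(1-e)\CQ(1-e)$ and in $e\CQ e$ now show that $\lambda-Y$ is invertible for $|\lambda|=r$.
Finally, the spectral radius of $Y$ exceeds $r$ by \eqref{eq:radius}.
\end{proof}

\subsection{}
We can now prove Theorem \ref{thm:positive}.
Take $r$ as in Proposition \ref{prop:gap}, and put $Y_j=w_j^{T_j}$.
If $|\lambda|=r$, then $\lambda-Y$ is invertible in $\CQ$.
Hence $\lambda-Y_j$ is invertible for large $j$, with inverse bounded in $j$.
By the Neumann series this holds uniformly in a neighborhood of $\lambda$, and by compactness it holds uniformly on the circle.
So for large $j$ the Riesz idempotent
\[
e_j=1-\frac1{2\pi i}\oint_{|\lambda|=r}(\lambda-Y_j)^{-1}\,d\lambda
\]
is defined.
The resolvents are Lipschitz in $\lambda$ uniformly in $j$, so the integral commutes with the passage to $\CQ$.
Thus $[e_j]$ is the Riesz idempotent of $Y$ for the region $|\zeta|>r$, which is non-zero.

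It follows that $e_j\neq0$ for infinitely many $j$.
Choose one of them with $R=2^{T_j}r>1$.
The spectrum of $\pi_{\theta_j}(u)^{T_j}=2^{T_j}Y_j$ is disjoint from $|\zeta|=R$ and meets $|\zeta|>R$.
Lemma \ref{lem:homog} (ii) gives $\mm_{\theta_j}(f_k)>0$, and Theorem \ref{thm:positive} is proved.

Theorem \ref{thm:positive} and Lemma \ref{lem:fiber} (i) imply $\mm(f_k)>0$.
Combined with Lemma \ref{lem:embed} and Proposition \ref{prop:upper} this establishes Theorem \ref{thm:main}.
For its last assertion note that $\pi/(4\sqrt{24})=0.16031\ldots$, whereas $\log1.174=0.16041\ldots$.

\subsection{}
It remains to derive Corollary \ref{cor:main}.

Let $\Gamma$ be as in (i).
For some integer $a\geq1$ it contains the $a$-th powers of the standard generators $1+E_{j,j+1}$ of $\UT(d,\BZ)$, where the $E_{j,j+1}$ are matrix units.
These powers generate a subgroup which is conjugate to $\UT(d,\BZ)$ by a diagonal rational matrix.
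So $\Gamma$ contains a copy of $\Gamma_k$, and (i) follows.

Now let $\Gamma=\UT(\infty,\BZ)$, which contains every $\Gamma_k$.
The determinant is multiplicative \cite{FK}, so $\mm(f_k^j)=j\,\mm(f_k)$.
By Theorem \ref{thm:main} these numbers, for $j,k\geq1$, are positive and dense in $[0,\infty)$.
This proves (ii).

Finally let $\eta>0$.
Since $\mm(f_k)>0$ and $\mm(f_k)\to0$, we can choose inductively a sequence $(k_j)$, with repetitions allowed, such that $\sum_j\mm(f_{k_j})=\eta$.
Put $A_j=\BZ[\Gamma]/\BZ[\Gamma]f_{k_j}$.
Each $f_k$ is injective on $\ell^2(\Gamma)$, because $\mm(f_k)>-\infty$.
By the theorem of Li-Thom \cite{LT} the action of the amenable group $\Gamma$ on the Pontryagin dual of $A_j$ therefore has entropy $\mm(f_{k_j})$.
The dual of $A=\bigoplus_jA_j$ is the product of these actions, so its entropy is $\eta$.
Each $A_j$ is induced from a subgroup of infinite index, and hence no non-zero element of $A$ has a finite $\Gamma$-orbit.
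By Fourier expansion this means that the dual action is ergodic for the Haar measure.
This proves (iii).

\begin{thebibliography}{99}
\bibitem{BA}
F. Ben Aribi, Fuglede-Kadison determinants over free groups and Lehmer's constants, Confluentes Math. {\bf 14} (2022), 3--22.
\bibitem{Bo}
D. W. Boyd, Speculations concerning the range of Mahler's measure, Canad. Math. Bull. {\bf 24} (1981), 453--469.
\bibitem{Br}
L. G. Brown, Lidskii's theorem in the type II case, in: Geometric methods in operator algebras (Kyoto, 1983), Pitman Res. Notes Math. Ser. {\bf 123}, Longman, 1986, 1--35.
\bibitem{CT}
N.-P. Chung, A. Thom, Some remarks on the entropy for algebraic actions of amenable groups, Trans. Amer. Math. Soc. {\bf 367} (2015), 8579--8595.
\bibitem{CH}
A. Connes, N. Higson, D\'eformations, morphismes asymptotiques et $K$-th\'eorie bivariante, C. R. Acad. Sci. Paris S\'er. I Math. {\bf 311} (1990), 101--106.
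\bibitem{D1}
C. Deninger, Fuglede-Kadison determinants and entropy for actions of discrete amenable groups, J. Amer. Math. Soc. {\bf 19} (2006), 737--758.
\bibitem{D2}
C. Deninger, Mahler measures and Fuglede-Kadison determinants, M\"unster J. Math. {\bf 2} (2009), 45--63.
\bibitem{D3}
C. Deninger, Determinants on von Neumann algebras, Mahler measures and Ljapunov exponents, J. Reine Angew. Math. {\bf 651} (2011), 165--185.
\bibitem{Fo}
G. B. Folland, Harmonic analysis in phase space, Ann. of Math. Stud. {\bf 122}, Princeton University Press, 1989.
\bibitem{FK}
B. Fuglede, R. V. Kadison, Determinant theory in finite factors, Ann. of Math. {\bf 55} (1952), 520--530.
\bibitem{HSc}
U. Haagerup, H. Schultz, Brown measures of unbounded operators affiliated with a finite von Neumann algebra, Math. Scand. {\bf 100} (2007), 209--263.
\bibitem{Ha}
P. Hall, Finiteness conditions for soluble groups, Proc. London Math. Soc. (3) {\bf 4} (1954), 419--436.
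\bibitem{HSj}
B. Helffer, J. Sj\"ostrand, Analyse semi-classique pour l'\'equation de Harper, M\'em. Soc. Math. France (N.S.) {\bf 34} (1988).
\bibitem{HP}
M. Hitrik, K. Pravda-Starov, Spectra and semigroup smoothing for non-elliptic quadratic operators, Math. Ann. {\bf 344} (2009), 801--846.
\bibitem{La}
W. M. Lawton, A problem of Boyd concerning geometric means of polynomials, J. Number Theory {\bf 16} (1983), 356--362.
\bibitem{Le}
D. H. Lehmer, Factorization of certain cyclotomic functions, Ann. of Math. {\bf 34} (1933), 461--479.
\bibitem{LT}
H. Li, A. Thom, Entropy, determinants, and $L^2$-torsion, J. Amer. Math. Soc. {\bf 27} (2014), 239--292.
\bibitem{Li}
D. Lind, The structure of skew products with ergodic group automorphisms, Israel J. Math. {\bf 28} (1977), 205--248.
\bibitem{LS}
D. Lind, K. Schmidt, A survey of algebraic actions of the discrete Heisenberg group, Russian Math. Surveys {\bf 70} (2015), 657--714.
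\bibitem{Lu}
W. L\"uck, Lehmer's problem for arbitrary groups, J. Topol. Anal. {\bf 14} (2022), 901--932.
\bibitem{Sj}
J. Sj\"ostrand, Parametrices for pseudodifferential operators with multiple characteristics, Ark. Mat. {\bf 12} (1974), 85--130.
\end{thebibliography}

\end{document}
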